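\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rank}{rank}

\title{\bfseries The Rank of Random Permutation Matrices\\for Every Sample Size}
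\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $n\times n$ permutation matrices span a space of dimension $d=(n-1)^2+1$.
We determine, uniformly for all $m\ge2$, the asymptotic probability that $m$
independent uniform permutation matrices have rank less than $\min(m,d)$.
For $m\le d$ it is
\[
 (1+o(1))\left(\frac{(e^{3/2}n^2e^{-n})^{d-m+1}}{(d-m+1)!}
 +\binom m2\frac1{n!}\right),
\]
and for $m\ge d$ it is $(1+o(1))n^2(1-1/n)^m$. We also obtain the asymptotic
for sampling without replacement. Jiang had treated $m=d+s$ for fixed $s\ge0$,
and had shown that failure without a sparse annihilating functional has
probability $o(e^{-Cn})$ for every $C$. We prove that this remainder is
$(n!)^{-s-1+o(1)}$, and that for $s=0$ it is asymptotic to $\binom d2/n!$, the
probability of a repeated sample. The proofs combine equidistribution modulo
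primes of size $(n!)^{1-\eps}$, a sieved first moment, and the
Szemer\'edi--Trotter theorem.
\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Random permutation matrices; singularity
probability; equidistribution; incidence bounds.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 15B52, 60B20, 05A05.

\section{Introduction}
For $\pi\in S_n$, let $P_\pi$ be the zero-one matrix occupying the positions
$(i,\pi(i))$. These matrices span a real vector space $V_n$ of dimension
$d=(n-1)^2+1$. Kushwaha and Tripathi~\cite[Conjecture~3.4]{KT} conjectured that
$d$ of them, chosen at random, are independent with high probability.
Jiang~\cite[Theorem~1.1]{J} proved this in a sharp form: for fixed $s\ge0$, the
probability that $d+s$ samples do not span $V_n$ is asymptotic to
\[
 \lambda=e^{3/2}n^2e^{-n}.
\]
We extend this theorem to every number of samples, and we determine the size of
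its remainder.

Write $N=n^2$. Under $\PP$, the samples $\pi_1,\pi_2,\ldots$ are independent
and uniform in $S_n$. Under $\PP^*$, they are drawn uniformly without
replacement. Define
\[
 \cF_m=\{\rank_\R(P_{\pi_1},\ldots,P_{\pi_m})<\min(m,d)\}.
\]

\begin{theorem}[All sample sizes]\label{thm:main}
The following hold as $n\to\infty$, uniformly in $m$. With $k=d-m+1$,
\begin{align}
 \PP(\cF_m)&\sim\frac{\lambda^k}{k!}+\binom m2\frac1{n!}
 &&(2\le m\le d),\label{eq:below}\\
 \PP^*(\cF_m)&\sim\frac{\lambda^k}{k!}+\binom m4\frac{3n}{e\,(n!)^2}
 &&(4\le m\le d).\label{eq:belowsub}
\end{align}
Above the dimension,
\begin{align}
 \PP(\cF_m)&\sim n^2(1-1/n)^m&&(m\ge d),\label{eq:above}\\
 \PP^*(\cF_m)&\sim n^2\binom{n!-(n-1)!}{m}\Big/\binom{n!}m
 &&(d\le m\le n!-(n-1)!).\label{eq:abovesub}
\end{align}
\end{theorem}

The term $\lambda^k/k!$ comes from $k$ positions that no sample occupies. The
second term comes from a repeated sample in \eqref{eq:below}, and from four
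samples with $P_{\pi_a}+P_{\pi_b}=P_{\pi_{a'}}+P_{\pi_{b'}}$ in
\eqref{eq:belowsub}. The leading obstruction therefore changes at
$d-m=\log n+O(1)$ in the first model, and at $d-m=2\log n+O(1)$ in the second.

For an $n\times n$ array $A$, put $f_A(\pi)=\sum_i a_{i,\pi(i)}$. We call $f_A$
a \emph{functional}. It is \emph{sparse} if $A$ can be chosen with at most
$n/4$ nonzero entries. A \emph{normal} is a nonzero functional that vanishes at
all the samples under consideration. Let $\cL_m$ be the event that the first
$m$ samples have a real sparse normal.

\begin{theorem}[Optimal remainder]\label{thm:remainder}
As $n\to\infty$,
\begin{equation}\label{eq:sharp}
 \PP(\cF_d\setminus\cL_d)=\frac{\binom d2+O(n\log n)}{n!}
 \sim\frac{n^4}{2\,n!}.
\end{equation}
For every fixed integer $s\ge0$,
\begin{equation}\label{eq:rate}
 \PP(\cF_{d+s}\setminus\cL_{d+s})=(n!)^{-s-1+o(1)}.
\end{equation}
\end{theorem}

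The previous bound was $o(e^{-Cn})$ for each fixed $C$
\cite[Theorem~1.2]{J}. The sparse event in that paper allows an additive
constant and a small positive proportion of nonzero entries. By the support
estimates in \cite[Section~3]{J}, it exceeds $\cL_m$ by an event of probability
$e^{-\Omega(n^2)}$, so Theorem~\ref{thm:remainder} holds with either definition.

The closest analogues concern independent sign vectors. There
Tikhomirov~\cite{Tik} found the exponential rate of singularity, and the sharp
asymptotic is due to Xie~\cite{Xie} below the dimension and to Hu, Song, and
Wu~\cite{HSW} at the dimension. Those results rely on independent coordinates.
From \cite{J} we take the compression lemma, the one-hit estimate, the
comparison of fields by Hadamard's inequality, the use of Roos's
inequality~\cite{Roos}, and the description of sets by sampled frequencies.
The level-set argument goes back to Hal\'asz~\cite{Hal}. Bounding the number of
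exceptional normals by averaging over random coefficients is Tikhomirov's
inversion of randomness, and high moments are used for that purpose in
\cite{HSW}. A first moment over $\F_2$ from which repeated samples are
subtracted appears in~\cite{An}.

Three difficulties have to be overcome. First, \cite{J} excludes atoms of mass
$e^{-Bn}$ for fixed $B$, whereas we need information at scale $1/n!$. We show
that modulo a prime $Q$ near $(n!)^{1-\eps}$, every normal is very likely to be
either sparse or equidistributed. Second, at this scale the expected number of
linear relations is dominated by rare samples with many empty positions. We
remove these with a sieve weight. Third, a prime below $n!$ cannot detect the
constant in \eqref{eq:sharp}. We recover it by viewing the last three samples
as points of a real projective plane and counting collinear triples.

Sections~\ref{sec:coordinates} and~\ref{sec:sparse} contain the linear algebra
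and the elementary obstructions. Sections~\ref{sec:fourier}
and~\ref{sec:counting} prove the equidistribution theorem.
Section~\ref{sec:long} bounds long relations, and Sections~\ref{sec:all}
and~\ref{sec:remainder} prove the two theorems above. Logarithms are natural,
and $n$ is always sufficiently large. From Section~\ref{sec:fourier} on, the
positive constants $c,C$ and implicit constants may depend on $\eps$.

\section{Functionals and compression}\label{sec:coordinates}
Let $X_\K$ be the space of functionals over a field $\K$. It contains the
constants. The \emph{rectangle differences} of $A$ with \emph{anchor} $(i',j')$
are the numbers
\[
 a_{ij}-a_{ij'}-a_{i'j}+a_{i'j'}.
\]
Each is a difference of two values of $f_A$, and so is a linear form on $X_\K$.
For a fixed anchor, the forms with $i\ne i'$ and $j\ne j'$ are independent.
The array of these differences represents $f_A$ up to a constant. This has two
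consequences.
\begin{enumerate}
\item[(a)] The functions $1$ and $\one_{\{\pi(i)=j\}}$, $i,j<n$, form a basis of
$X_\K$. Thus $\dim X_\K=d$, and a rational functional scaled to have coprime
integer coordinates stays nonzero modulo every prime.
\item[(b)] If $A$ has fewer than $n$ nonzero entries and $f_A$ is constant, then
$A=0$. To see this, anchor at a zero row and a zero column.
\end{enumerate}
Put $\rho(f)=\PP(f(\pi)=0)$. Let $\kappa(f)$ be the least number of nonzero
entries of an array $A$ for which $f-f_A$ is constant.

\begin{lemma}[Compression, {\cite[Section~2]{J}}]\label{lem:compression}
Let $U\subseteq X_\K$ be a fixed subspace of dimension at most $q$, let $r\ge1$,
and let $0<v\le1$. The probability that the elements of $U$ vanishing at $m$
samples form a space of dimension at least $r$, containing some $f\ne0$ with
$\rho(f)\le v$, is at most $\sum_{i\le q-r}\binom mi v^{m-i}$.
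\end{lemma}
\begin{proof}
That space is already cut out of $U$ by some $i\le q-r$ of the samples. Fix
their indices and condition on them. The space is then determined, and we may
select an eligible $f$ in it. The other $m-i$ samples are all zeros of $f$ with
probability at most $v^{m-i}$.
\end{proof}

\section{Sparse normals and short relations}\label{sec:sparse}
We use the parameters
\[
 m_0=d-\lfloor\sqrt n\rfloor,\qquad t_0=\lfloor n^{7/10}\rfloor,\qquad
 t_1=\lfloor n^{4/5}\rfloor,\qquad t_2=\lfloor\log^2n\rfloor.
\]

\subsection{Stopping sets}
Borrowing a term from coding theory, call a set of positions a \emph{stopping
set} if no sample occupies exactly one of its elements. The support of a sparse
normal over any field is a stopping set. So is any union of stopping sets.

If $Z$ counts the positions that $\pi$ occupies in a fixed set of size $t$, then
\begin{equation}\label{eq:onehit}
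 \PP(Z=1)\ge\EE Z-\EE Z(Z-1)\ge\frac{t(n-t)}{n(n-1)}.
\end{equation}
For $m\ge m_0\ge(n-1)(n-2)$, the expected number of stopping sets of size $t$ is
therefore at most $(Ne^{-n+t+2})^t$. For $t\le n/4$, each of these bounds is at
least twice the next. Hence, for $1\le t\le n/4$,
\begin{equation}\label{eq:stopping}
 \PP(\text{some stopping set has size in }[t,n/4])
 \le2(Ne^{-n+t+2})^t\le e^{-tn/2}.
\end{equation}

Let $\cG'_m$ be the event that no stopping set has size in $(t_1,n/4]$. On this
event the stopping sets of size at most $t_1$ are closed under unions, because
$2t_1\le n/4$. They therefore have a largest member $S^*$, possibly empty.

Let $\nu_m$ be the dimension of the span of the real sparse normals of the first
$m$ samples, so that $\cL_m=\{\nu_m\ge1\}$. For a set $S$ of positions, let
$\nu(S)$ be the dimension of the real kernel of the $m\times|S|$ matrix
recording which samples occupy which positions of $S$. By (b),
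$\nu_m=\nu(S^*)$ on $\cG'_m$.

\begin{proposition}[Number of sparse normals]\label{prop:sparse}
For $m\ge m_0$ and $1\le j\le t_1$, we have $\PP(\nu_m\ge j)\le e^{-jn/2}$.
Uniformly for $m_0\le m\le d$ and $1\le j\le2t_2$,
\[
 \PP(\nu_m\ge j)\sim\lambda^j/j!.
\]
\end{proposition}
\begin{proof}
If $\nu_m\ge j$, then either $\cG'_m$ fails or $|S^*|\ge j$. The first
assertion follows from \eqref{eq:stopping}.

Now let $j\le2t_2+1$. By inclusion-exclusion, one sample avoids a given set of
$j$ positions with probability at most $(1-1/n)^j(1+O(j^3/n^3))$. Equality holds
if the positions lie in distinct rows and columns, as they do for a proportion
$1-O(j^2/n)$ of the sets. Also $N(1-1/n)^m=\lambda(1+O(n^{-1/2}))$. Thus the
expected number $\Sigma_j$ of $j$-sets of empty positions satisfies
$\Sigma_j\sim\lambda^j/j!$.

For $j\le2t_2$, the probability of at least $j$ empty positions lies between
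$\Sigma_j-(j+1)\Sigma_{j+1}$ and $\Sigma_j$, and this event implies
$\nu_m\ge j$. Conversely, suppose that $\nu_m\ge j$ and that no stopping set has
size in $[j+1,n/4]$. Then $\nu(S^*)=|S^*|=j$, so all positions of $S^*$ are
empty. By \eqref{eq:stopping}, the excluded event has probability at most
$e^{-(j+1)n+O(\log^4n)}=o(\lambda^j/j!)$.
\end{proof}

\subsection{Relations among few samples}
A \emph{relation} over $\K$ is a nonzero $x\in\K^m$ with
$\sum_rx_rP_{\pi_r}=0$. It is \emph{short} if its support has size at most
$t_0$, and \emph{long} otherwise. Let $\cD_m$ be the event that the first $m$
samples are distinct. For $m\le d$,
\begin{equation}\label{eq:repeat}
 \PP(\cD_m^c)=\binom m2\frac1{n!}+O\left(\frac{m^4}{(n!)^2}\right).
\end{equation}
A \emph{parallelogram} is a set of four distinct permutations whose matrices
split into two pairs with equal sums.

\begin{proposition}[Short relations]\label{prop:short}
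Uniformly for $m\le d$ and fields of characteristic other than two, the
probability that $\cD_m$ holds and a short relation exists is
\[
 (1+o(1))\binom m4\frac{3n}{e\,(n!)^2}.
\]
The same formula holds with a parallelogram in place of a short relation.
\end{proposition}
\begin{proof}
Call a family of samples \emph{closed} if no position is occupied by exactly one
of them. The support of a relation is closed. In a closed family of size $t$,
each row takes at most $u=\lfloor t/2\rfloor$ values. For $2\le t\le t_0$, a
given family is therefore closed with probability at most
\[
 \left(\binom nu u^t\right)^n(n!)^{-t}
 \le\left(e^{2t}(t/n)^{\lceil t/2\rceil}\right)^n.
\]
This is at most $n^{-3n}e^{O(n)}$ for $5\le t\le30$, and at most $n^{-tn/10}$
for $30<t\le t_0$. There are at most $n^{2t}$ families of size $t$. So a closed
family of size in $[5,t_0]$ exists with probability $o((n!)^{-2})$.

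A nonempty closed family of distinct permutations has size at least four. For a
relation on exactly four, each row is either constant or splits the samples into
two pairs whose coefficients sum to zero. Distinctness requires two different
splittings. These force the coefficients to be proportional to $(1,1,-1,-1)$ in
some order, and the samples form a parallelogram.

Let $\gamma(\sigma)$ count the cycles of $\sigma$ of length at least two. For
$\pi_1\ne\pi_2$, the matrix $P_{\pi_1}+P_{\pi_2}$ is an ordered sum of two
permutation matrices in $2^{\gamma(\pi_1^{-1}\pi_2)}$ ways. All but two of these
give parallelograms. The exponential formula gives
\[
 \EE2^{\gamma(\sigma)}=[z^n]\,e^{-z}(1-z)^{-2}=n/e+O(1).
\]
The three pairings of four distinct samples are mutually exclusive. Hence four
given samples form a parallelogram with probability $(3n/e+O(1))/(n!)^2$.
Finally, two parallelograms on different index sets contain a closed family of
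size between five and eight, and so does a parallelogram together with a
repeated sample. These intersections have total probability $o((n!)^{-2})$.
Bonferroni's inequalities complete the proof.
\end{proof}

\section{Smoothing and descriptions of structured arrays}\label{sec:fourier}
Fix $0<\eps\le1/10$ and a prime $Q$, and define $b,\delta,\eta$, as follows:
\[
 (n!)^{1-\eps}\le Q\le2(n!)^{1-\eps},\qquad b=\lfloor\eps n/10\rfloor,\qquad
 \delta=n^{-\eps/10},\qquad\eta=e^{-\sqrt n}.
\]
In this section and the next, arrays and functionals are over $\F_Q$. Write
$e_Q(z)=\exp(2\pi iz/Q)$, and let $\|z\|$ be the distance from $z/Q$ to the
integers. Norms of functions on $\F_Q$ refer to the uniform probability measure.
For $1\le T\le Q$, the Fej\'er kernel
\[
 F_T(z)=\sum_{|t|<T}(1-|t|/T)e_Q(tz)
\]
has mean one and takes values in $[0,T]$. It is at least $T/2$ when
$\|z\|\le1/(10T)$.

For a square array $B$ of order $u\ge2$, let $\Delta_B$ be its rectangle
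difference at four independent uniform indices. Put
\[
 |\xi|_B=(\EE\|\xi\Delta_B\|^2)^{1/2},\qquad
 L_s(B)=\{\xi\in\F_Q:|\xi|_B\le s\}.
\]
The sets $L_s$ are symmetric, and $L_s+L_{s'}\subseteq L_{s+s'}$. For every
positive integer $j$, the Cauchy--Davenport inequality gives
\begin{equation}\label{eq:CD}
 |L_{js}|\ge\min\{Q,\,j(|L_s|-1)+1\}.
\end{equation}
Let $\sigma$ be uniform in $S_u$. Roos~\cite[Theorem~1.1]{Roos} proved that
\[
 |\EE e_Q(\xi f_B(\sigma))|
 \le\bigl(\EE'\cos^2(\pi\xi\Delta_B/Q)\bigr)^{\lfloor u/2\rfloor/2},
\]
where $\EE'$ is conditioned on the two rows and the two columns being distinct.
Since $\cos^2(\pi z/Q)\le1-4\|z\|^2$, it follows that
\begin{equation}\label{eq:roos}
 |\EE e_Q(\xi f_B(\sigma))|\le\exp(-u|\xi|_B^2/2).
\end{equation}

\begin{lemma}[Atom bounds]\label{lem:atoms}
There is an absolute $c_0\in(0,1/2)$ such that $\kappa(f)>n/4$ implies
$\rho(f)\le1-c_0$. If $\kappa(f)\ge n^{7/4}$, then $\rho(f)\le n^{-1/4}$.
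\end{lemma}
\begin{proof}
Let $f=f_A$ and $p=\PP(\Delta_A\ne0)$. Conditioning on the anchor gives
$p\ge\kappa(f)/N$. For uniform $\xi$, we have $\EE|\xi|_A^2\ge p/13$, while
$|\xi|_A^2\le p/4$ always. So at least one seventh of the frequencies have
$|\xi|_A^2\ge p/26$. Fourier inversion and \eqref{eq:roos} give
$\rho(f)\le\EE_\xi\exp(-n|\xi|_A^2/2)$, which proves the first assertion.

In the second case, some $\xi$ has $|\xi|_A>n^{-1/8}/4$. Apply \eqref{eq:CD}
with $s=n^{-9/20}$ and $j=\lfloor n^{13/40}/4\rfloor$ to get $|L_s|\le1+Q/j$.
Then $\rho(f)\le1/Q+1/j+\exp(-n^{1/10}/2)\le n^{-1/4}$.
\end{proof}

\subsection{Averaging with random arrays}
For a function $h$ on $\F_Q$, define $M_Bh(z)=\EE_\sigma h(z+f_B(\sigma))$.

\begin{lemma}[Moments]\label{lem:moments}
Let $B$ be a uniformly random array of order $u$, let $h\ge0$, and let $r\ge1$
be an integer. For every $z\in\F_Q$,
\[
 \EE_B(M_Bh(z))^r\le(\|h\|_1+\alpha\|h\|_\infty)^r,\qquad
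 \alpha=\frac{(1+r/u)^u}{u!}.
\]
\end{lemma}
\begin{proof}
A subspace of dimension at most $r$ projects injectively onto some set of at
most $r$ positions. If $r_i$ of these lie in row $i$, the subspace contains at
most $\prod_i(1+r_i)\le\alpha\,u!$ permutation matrices.

Expand the power using independent permutations $\sigma_1,\ldots,\sigma_r$.
Call $i$ new if $P_{\sigma_i}$ is outside the span of its predecessors. Given
the permutations, the values $f_B(\sigma_i)$ at new indices are independent and
uniform. So the average over $B$ is at most $\prod_iw_i$, where $w_i=\|h\|_1$
for new $i$ and $w_i=\|h\|_\infty$ otherwise. Given the earlier permutations,
$w_i$ has mean at most $\|h\|_1+\alpha\|h\|_\infty$.
\end{proof}

\begin{proposition}[Smoothing in three blocks]\label{prop:smoothing}
Let $h\ge0$ have mean one, and let $\Xi$ be the set of nonzero frequencies in its
Fourier expansion. Let $B_1,B_2,B_3$ be independent uniform arrays of orders
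$n-3b$, $b$, $b$. The probability that
\begin{equation}\label{eq:exception}
 \Xi\cap L_\delta(B_2)=\varnothing
 \quad\text{and}\quad\|M_{B_3}M_{B_2}M_{B_1}h-1\|_\infty>\eta
\end{equation}
is at most $\exp(-n^{2+\eps/7})$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:moments} to $B_1$ with $r=\lfloor n^{1+\eps/2}\rfloor$.
Here
\[
 \log\alpha=-(1-\eps/2)(n-3b)\log n+O(n)\le-(1-4\eps/5)n\log n+O(n),
\]
so $\alpha\|h\|_\infty\le\alpha Q\le1$. Put $H=\exp(n^{1-\eps/3})$. Markov's
inequality and a union bound over $z$ give
\[
 \PP(\|M_{B_1}h\|_\infty>H)\le Q(2/H)^r\le\exp(-n^{2+\eps/6}/2).
\]

Now fix $B_1,B_2$ with $\|M_{B_1}h\|_\infty\le H$ and
$\Xi\cap L_\delta(B_2)=\varnothing$. The function $g=M_{B_2}M_{B_1}h-1$ has
$\|g\|_\infty\le H$, and all its frequencies lie in $\Xi$. Since $b\delta^2$ has
order $n^{1-\eps/5}$, Parseval's identity and \eqref{eq:roos} give
\[
 \|g\|_1\le\|g\|_2\le He^{-b\delta^2/2}\le\exp(-n^{3/4}).
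\]

Finally apply Lemma~\ref{lem:moments} to $B_3$ and $|g|$ with
$r=\lfloor b^2/10\rfloor$. Now $\alpha\le2^{-b}$, and hence
\[
 \PP(\|M_{B_3}g\|_\infty>\eta)\le Q\bigl(2e^{-n^{3/4}}/\eta\bigr)^r
 \le\exp(-cn^{11/4}).\qedhere
\]
\end{proof}

A \emph{frame} consists of disjoint row sets $I_1,I_2,I_3$ and disjoint column
sets $J_1,J_2,J_3$, in each case of sizes $n-3b,b,b$. There are at most $16^n$
frames. Each selects blocks $B_i=A[I_i,J_i]$ from an array $A$. Let $I$ be the
set of the remaining $b$ rows. Conditional on $\pi|_I$ and on $\pi(I_i)=J_i$ for
all $i$, the three restrictions of $\pi$ are independent uniform bijections.
The conditional mean of $h(f_A(\pi))$ is therefore
\begin{equation}\label{eq:frame}
 M_{B_3}M_{B_2}M_{B_1}h\Bigl(\sum_{i\in I}a_{i,\pi(i)}\Bigr).
\end{equation}

Call a functional $f$ \emph{flat} if
\[
 \bigl|Q\,\PP(f(\pi)=0\mid\pi|_I=\tau)-1\bigr|\le\eta
\]
for every set $I$ of at most $b$ rows and every injection $\tau:I\to[n]$.
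In particular, a flat functional has $\rho(f)\le2/Q$.

\begin{corollary}[Most functionals are flat]\label{cor:flat}
The proportion of functionals that are not flat is at most $n^{-cN}$.
\end{corollary}
\begin{proof}
A uniform array gives a uniform functional. Take $h=Q\one_{\{0\}}$. By
\eqref{eq:frame} and averaging, $f_A$ is flat unless some frame satisfies
\eqref{eq:exception} or has $L_\delta(B_2)\ne\{0\}$.
Proposition~\ref{prop:smoothing} bounds the first possibility.

If $\xi\ne0$ and $|\xi|_{B_2}\le\delta$, then for some anchor at least half of
the $(b-1)^2$ nontrivial differences $z$ satisfy $\|\xi z\|\le2\delta$. These
differences are independent and uniform. The second possibility thus has
probability at most $16^nQb^22^{b^2}(5\delta)^{(b-1)^2/2}\le n^{-cN}$.
\end{proof}

\subsection{Arrays with a large level set}
We use the Bogolyubov--Ruzsa lemma in the following form
\cite[Theorem~1.1]{San}. If a finite nonempty subset $L$ of an abelian group
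satisfies $|L+L|\le K|L|$, then $L+L-L-L$ contains a proper coset progression of
dimension $O_K(1)$ and size $\Omega_K(|L|)$. Such a progression is the sum of a
subgroup and $O_K(1)$ arithmetic progressions, so $\F_Q$ has only $Q^{O_K(1)}$
of them.

\begin{lemma}[Descriptions]\label{lem:descriptions}
Let $400/Q\le v\le2n^{-1/4}$ and $r=\lceil b^2/2\rceil$. There is a family
$\cC_v$ of subsets of $\F_Q$ with
\begin{equation}\label{eq:family}
 \sum_{\cB\in\cC_v}(v|\cB|)^r\le n^{-cN}
\end{equation}
and the following property. If $B$ has order $b$ and
$|L_{2\delta}(B)|\ge Qv/200$, then $\PP(\Delta_B\in\cB)\ge3/4$ for some
$\cB\in\cC_v$.
\end{lemma}
\begin{proof}
We construct a set $\cB$ for each such $B$, and let $\cC_v$ be the family of
sets obtained. Since $|L_{2\delta}|\ge2$ and $v\delta^{-1/2}\le1$,
inequality~\eqref{eq:CD} gives
\begin{equation}\label{eq:growth}
 |L_{\sqrt\delta}|\ge Qv\delta^{-1/2}/1000\ge Qv.
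\end{equation}
Put $D=10^6\eps^{-3}$ and $L=L_{\delta^{1/4}}$.

\emph{Slow growth: $|L|<n^{D+1}Qv$.} There are at least $c\log n$ dyadic scales
between $\sqrt\delta$ and $\delta^{1/4}$. At one of them, say $s$, we have
$|L_s+L_s|\le|L_{2s}|\le C|L_s|$. Hence $L_{4s}$ contains a coset progression
$G$ of bounded dimension with $|G|\ge c|L_s|$. Set
\[
 \cB=\{z:\EE_{\xi\in G}\cos(2\pi\xi z/Q)\ge1/2\}.
\]
Since $1-\cos(2\pi z/Q)\le2\pi^2\|z\|^2$, Markov's inequality gives
$\PP(\Delta_B\notin\cB)=O(s^2)=o(1)$. Parseval's identity and
\eqref{eq:growth} give $|\cB|\le4Q/|G|\le C\sqrt\delta/v$. The sets arising in
this case contribute at most $Q^C(C\sqrt\delta)^r\le n^{-cN}$ to
\eqref{eq:family}.

\emph{Fast growth: $|L|\ge n^{D+1}Qv$.} Put $\gamma=\delta^{1/8}=n^{-\eps/80}$
and $\ell=\lceil400n/\eps\rceil$. Choose $\xi_1,\ldots,\xi_\ell$ independently
and uniformly from $L$, and set
\[
 \cB=\{z:\|\xi_iz\|\le\gamma\text{ for at least $\ell/2$ indices }i\}.
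\]
Every $\xi\in L$ has $\PP(\|\xi\Delta_B\|>\gamma)\le\gamma^2$. Thus
$\PP(\Delta_B\notin\cB)\le2\gamma^2$ for every choice of the frequencies.

To bound $|\cB|$, let $p(z)$ be the proportion of $\xi\in L$ with
$\|\xi z\|\le\gamma$. If $p(z)\le\sqrt\gamma$, then $z\in\cB$ with probability
at most $2^\ell\gamma^{\ell/4}\le1/Q$. If $p(z)>\sqrt\gamma$, take
$T=\lfloor1/(10\gamma)\rfloor$. Then
$\EE_{\xi\in L}F_T(\xi z)\ge T\sqrt\gamma/2\ge2$, and so
$|\EE_{\xi\in L}e_Q(t\xi z)|\ge1/(2T)$ for some $1\le t<T$. By Parseval's
identity, at most $4T^3Q/|L|$ values of $z$ have this property. Some choice of
frequencies therefore gives
\[
 |\cB|\le(4T^3+1)Q/|L|\le n^{-D}/v.
\]
These sets contribute at most $Q^\ell n^{-Dr}$ to \eqref{eq:family}. This is at
most $n^{-N}$, because $Q^\ell\le n^{401N/\eps}$ and $r\ge\eps^2N/250$.
\end{proof}

\section{Equidistribution of normals}\label{sec:counting}

\begin{theorem}[Sparse or flat]\label{thm:flat}
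With probability at least $1-e^{-cN}$, every normal over $\F_Q$ of the first
$m_0$ samples is sparse or flat.
\end{theorem}
\begin{proof}
Write $m=m_0$. We bound the probability of a normal $f$ that is neither sparse
nor flat.

\subsection*{Extreme concentrations}
If $\kappa(f)\le n/4$, then $f$ is a sparse functional plus a nonzero constant.
Every sample must meet the support of the sparse part. This has probability at
most $N^n4^{-m}$.

If $n/4<\kappa(f)\le t=\lfloor n^{7/4}\rfloor$, then $f$ lies in one of
$\binom Nt$ subspaces of dimension at most $t+1$. Lemmas~\ref{lem:compression}
and~\ref{lem:atoms} give the bound
\[
 \binom Nt\sum_{i\le t}\binom mi(1-c_0)^{m-i}\le e^{-cN}.
\]

By Corollary~\ref{cor:flat}, the expected number of normals that are not flat
and have $\rho(f)\le400/Q$ is at most $Q^dn^{-cN}(400/Q)^m$. This is at most
$e^{-N}$, since $Q^{d-m}=e^{o(N)}$.

By Lemma~\ref{lem:atoms}, every remaining $f=f_A$ satisfies
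$v/2<\rho(f)\le v$ for a power of two $v\in[400/Q,2n^{-1/4}]$. There are
$O(n\log n)$ such values. We fix one and distinguish two cases.

\subsection*{A large level set}
Suppose that some $b\times b$ block $B$ of $A$ has $|L_{2\delta}(B)|\ge Qv/200$.
Take $\cB\in\cC_v$ from Lemma~\ref{lem:descriptions}. For some anchor in the
block, at least $3b^2/4-2b\ge r$ nontrivial rectangle differences lie in $\cB$,
where $r=\lceil b^2/2\rceil$.

There are at most $N2^N$ choices of the anchor and of $r$ positions, and
$|\cB|^r$ choices of values. Each choice places $f$ in an affine subspace of
dimension $d-r$, hence in a linear subspace of dimension at most $d-r+1$.
By Lemma~\ref{lem:compression} and \eqref{eq:family}, this case has probability
at most
\[
 N2^N\sum_{\cB\in\cC_v}|\cB|^r\,2^mv^{m-d+r}
 \le N4^NQ^{d-m}n^{-cN}\le e^{-N}.
\]

\subsection*{Small level sets}
Suppose that every $b\times b$ block $B$ of $A$ has $|L_{2\delta}(B)|<Qv/200$.
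Put $T=16/v$ and $h=F_T$. Let $\mathcal A$ be the deterministic set of arrays
$A'$ that satisfy $\EE_\pi h(f_{A'}(\pi))\le50$ and satisfy
\eqref{eq:exception} for some frame. Let $Z$ count the $A'\in\mathcal A$ with
$h(f_{A'}(\pi_i))\ge T/2$ for all $i\le m$. Proposition~\ref{prop:smoothing} and
Markov's inequality give
\begin{equation}\label{eq:EZ}
 \EE Z\le16^nQ^N\exp(-n^{2+\eps/7})(100/T)^m.
\end{equation}
We show that the normal $f$ forces $Z$ to be large.

Let $\xi$ be uniform in $\F_Q$. Independently, let $Y$ be a uniform array with
entries in $\{0,\ldots,\lfloor Q/(10nT)\rfloor\}$. Put $A'=\xi A+Y$. Since
$\|f_Y(\pi)\|\le1/(10T)$, we have
\begin{equation}\label{eq:zeros}
 h(f_{A'}(\pi))\ge T/2\qquad\text{whenever }f(\pi)=0.
\end{equation}
Choose a frame and a value of $\pi|_I$, depending only on $f$, conditional on
which $f(\pi)=0$ has probability at least $v/2$. Denote the blocks of $A$ and
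$A'$ in this frame by $B_i$ and $B_i'$. By \eqref{eq:frame} and
\eqref{eq:zeros},
\[
 \|M_{B'_3}M_{B'_2}M_{B'_1}h\|_\infty\ge Tv/4=4.
\]

With probability at least $1-Tv/200=0.92$, none of $\xi,2\xi,\ldots,(T-1)\xi$
lies in $L_{2\delta}(B_2)$. In that case
\[
 |t|_{B'_2}\ge|t\xi|_{B_2}-\frac1{5n}>\delta\qquad(0<|t|<T),
\]
and $A'$ satisfies \eqref{eq:exception}. Moreover, $f_{A'}(\pi)$ is uniform
whenever $f(\pi)\ne0$. So $\EE_\pi h(f_{A'}(\pi))$ has mean at most $Tv+1=17$,
and it exceeds $50$ with probability at most $0.34$.

It follows that $A'\in\mathcal A$ with probability more than $1/2$. Fix a value
of $\xi$ for which this holds for at least half of the arrays $Y$. Distinct $Y$
then give distinct $A'$, and \eqref{eq:zeros} shows that
$Z\ge\frac12(Q/(10nT))^N$. By \eqref{eq:EZ}, this has probability at most
\[
 2\cdot16^n(1000n)^NT^{N-m}\exp(-n^{2+\eps/7})\le e^{-N},
\]
because $T^{N-m}\le Q^{3n}\le n^{3N}$. Summing over $v$ completes the proof.
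\end{proof}

For $m\ge m_0$, let $\cG_m$ be the event that $\cG'_m$ holds and every normal
over $\F_Q$ of the first $m$ samples is sparse or flat. By \eqref{eq:stopping}
and Theorem~\ref{thm:flat},
\begin{equation}\label{eq:good}
 \PP(\cG_m^c)\le\exp(-n^{9/5}/3).
\end{equation}
By Hadamard's inequality, all minors of the occupancy matrix of $S^*$ are at
most $t_1^{t_1/2}<Q$ in absolute value. Its rank is thus the same over $\R$ and
over $\F_Q$. Consequently,
\begin{equation}\label{eq:lift}
 \text{on $\cG_m$, there are exactly $Q^{\nu_m}-1$ sparse normals over $\F_Q$.}
\end{equation}

\section{Counting long relations}\label{sec:long}
Let $\cR_m$ be the event that the first $m$ samples have a long relation over
$\F_Q$.

\begin{theorem}[Long relations]\label{thm:long}
Let $m_0\le m\le d$ and $k=d-m+1$. For $0\le j<k$,
\[
 \PP(\cR_m,\ \nu_m=j)\le2Q^{j-k}\,\PP(\nu_m=j)+\exp(-n^{11/10}).
\]
\end{theorem}
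\begin{proof}
Let $Z$ count the vectors $x\in\F_Q^m$ with $\sum_rx_rP_{\pi_r}=0$, and let
$Z_0$ count those whose support has size at most $t_0$. Both counts include
zero, and $Z_0\le(2mQ)^{t_0}$. By rank-nullity, $Z$ is $Q^{m-d}$ times the number
of functionals vanishing at the samples. Let $\Phi$ be $Q^{m-d}$ times the
number of flat normals. On $\cG_m\cap\{\nu_m=j\}$, statement \eqref{eq:lift}
gives
\begin{equation}\label{eq:pointwise}
 (Q-1)\one_{\cR_m}\le Z-Z_0\le\Phi-Z_0+Q^{m-d+j}.
\end{equation}

\emph{Cancellation.} Put $u_r(f)=Q\one_{\{f(\pi_r)=0\}}$, and let $\EE_f$ denote
the average over all functionals. Since $\sum_{x\ne0}e_Q(xf(\pi_r))=u_r(f)-1$,
we have
\[
 \Phi=\EE_f\one_{\{f\text{ flat}\}}\prod_{r\le m}u_r(f),\qquad
 Z_0=\EE_f\sum_{\substack{\Gamma\subseteq[m]\\|\Gamma|\le t_0}}
 \prod_{r\in\Gamma}(u_r(f)-1).
\]
Fix a set $I$ of at most $b$ rows, and let $\mathcal H_I$ be generated by
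$\pi_1|_I,\ldots,\pi_m|_I$. The samples remain independent given
$\mathcal H_I$. Write $\EE(u_r(f)\mid\mathcal H_I)=1+w_r(f)$. Then
$|w_r(f)|\le Q$ for all $f$, and $|w_r(f)|\le\eta$ for flat $f$. Expand
$\prod_r(1+w_r(f))$. For flat $f$, its terms of degree at most $t_0$ cancel the
corresponding terms of $Z_0$. Corollary~\ref{cor:flat} now gives
\begin{equation}\label{eq:cancel}
 |\EE(\Phi-Z_0\mid\mathcal H_I)|
 \le\sum_{t>t_0}(m\eta)^t+n^{-cN}(2mQ)^{t_0}\le\exp(-n^{6/5}/2).
\end{equation}

\emph{The sieve weight.} For a set $S$ of positions, define
\[
 \psi(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\one_{\{\nu(S')=j\}},
 \qquad\text{and put}\qquad
 \Psi=\Bigl(\sum_{|S|\le t_1}\psi(S)\Bigr)^2.
\]
Suppose that $S$ is not a stopping set. Then some sample meets it in a single
position $p$, and $\nu(S'\cup\{p\})=\nu(S')$ for every
$S'\subseteq S\setminus\{p\}$. Hence $\psi(S)=0$. On $\cG_m$ the sum defining
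$\Psi$ may therefore be taken over the subsets of $S^*$. M\"obius inversion
gives $\Psi=\one_{\{\nu_m=j\}}$ on $\cG_m$.

Each product $\psi(S)\psi(S')$ in the expansion of $\Psi$ is
$\mathcal H_I$-measurable for some $I$ with $|I|\le2t_1\le b$. The suprema of
their absolute values sum to at most $W=\exp(O(n^{4/5}\log n))$. As $\Psi$ and
$\Phi$ are nonnegative, \eqref{eq:cancel} and \eqref{eq:good} give
\begin{align*}
 \EE\bigl[\one_{\cG_m}\Psi(\Phi-Z_0)\bigr]
 &\le\EE[\Psi(\Phi-Z_0)]+\EE[\one_{\cG_m^c}\Psi Z_0]\\
 &\le We^{-n^{6/5}/2}+W(2mQ)^{t_0}e^{-n^{9/5}/3}\le e^{-n^{6/5}/3}.
\end{align*}
Multiply \eqref{eq:pointwise} by $\one_{\cG_m}\Psi$, take expectations, divide by
$Q-1$, and add $\PP(\cG_m^c)$.
\end{proof}

\begin{corollary}\label{cor:long}
Uniformly for $d-t_2\le m\le d$, with $k=d-m+1$, we have
$\PP(\cR_m)\le(1+o(1))\lambda^k/k!$. For $m\le d-t_2$, we have
$\PP(\cR_m)\le e^{-t_2n/2}$.
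\end{corollary}
\begin{proof}
Proposition~\ref{prop:sparse} gives $\PP(\nu_m\ge k)\sim\lambda^k/k!$. By
Theorem~\ref{thm:long}, the values $\nu_m=j<k$ contribute at most
\[
 4\sum_{j<k}Q^{j-k}\frac{\lambda^j}{j!}+ke^{-n^{11/10}}
 \le\frac{4\lambda^k}{k!}\sum_{i\ge1}\Bigl(\frac k{Q\lambda}\Bigr)^i
 +ke^{-n^{11/10}}=o(\lambda^k/k!).
\]
The second assertion follows because $\cR_m$ increases with $m$.
\end{proof}

\section{Sharp asymptotics for all sample sizes}\label{sec:all}
Take $\eps=1/10$ in this section. Since the matrices are integral, their rank
over $\F_Q$ is at most their rank over $\R$.

\subsection{Below the dimension}
\begin{proof}[Proof of \eqref{eq:below} and \eqref{eq:belowsub}]
We have $\PP^*(\cF_m)=\PP(\cF_m\cap\cD_m)/\PP(\cD_m)$ and $\PP(\cD_m)\to1$.
On $\cF_m$ there is a repeated sample, a short relation over $\F_Q$ among
distinct samples, or a long relation over $\F_Q$. The upper bounds follow from
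\eqref{eq:repeat}, Proposition~\ref{prop:short}, and Corollary~\ref{cor:long},
since $e^{-t_2n/2}=o((n!)^{-2})$.

A repetition, a parallelogram, and the event $\nu_m\ge k$ each imply $\cF_m$.
If $m<d-t_2$, then $\lambda^k/k!=o((n!)^{-2})$, and the first two events give
the lower bounds. Suppose that $m\ge d-t_2$. A repetition or parallelogram on
specified indices involves at most four samples, and deleting samples preserves
normals. The probability that one of them occurs together with $\nu_m\ge k$ is
therefore at most
\[
 O(d^2/n!)\,\PP(\nu_{m-4}\ge k)=o(\lambda^k/k!).
\]
So the contributions add, and Proposition~\ref{prop:sparse} gives the lower
bounds in both models.
\end{proof}

\subsection{Above the dimension}
\begin{proof}[Proof of \eqref{eq:above} and \eqref{eq:abovesub}]
Put $h_t=1/n$ in the independent model and $h_t=(n-1)!/(n!-t)$ in the other.
A given position is empty after $m$ samples with probability
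$p_m=\prod_{t=0}^{m-1}(1-h_t)$. We must show that $\cF_m$ has probability
$(1+o(1))Np_m$. In both models $Np_d\sim\lambda$.

At least $\frac32(n-1)!$ permutations meet any two given positions. Both
positions are empty with probability at most
\[
 \prod_{t<m}(1-\tfrac32h_t)_+\le p_m\prod_{t<m}(1-h_t/2)\le p_me^{-d/(2n)}.
\]
Bonferroni's inequality gives the lower bound.

For the upper bound, set $\beta_1=1$, $\beta_r=3/2$ for $2\le r\le n$, and
$\beta_r=c_0n$ for $r>n$. We claim that every $r$-dimensional space of
functionals over $\F_Q$ contains an $f$ with $1-\rho(f)\ge\beta_r/n$.
If $f$ is not sparse, then $1-\rho(f)\ge c_0$. This follows from
Lemma~\ref{lem:atoms} when $\kappa(f)>n/4$, and otherwise $\rho(f)\le1/4$.
So assume that all elements of the space are sparse. By (b), their sparse arrays
are unique and form an $r$-dimensional linear space. One of these arrays has at
least $r$ nonzero entries. Thus $r\le n/4$, and \eqref{eq:onehit} proves the
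claim.

Let $r_t$ be the dimension of the space of functionals over $\F_Q$ vanishing at
the first $t$ samples. If $r_t=r\ge1$, the next sample lowers it by one with
probability at least $\beta_rh_t$. Define
\[
 w(0)=0,\qquad w(r)=\prod_{i=2}^r\frac{\beta_i}{\beta_i-1}\quad(r\ge1).
\]
Then $w(r)-w(r-1)=w(r)/\beta_r$. Given the past, $w(r_{t+1})$ therefore has mean
at most $(1-h_t)w(r_t)$. So the probability of $\cF_m$ is at most $p_m/p_d$
times the mean of $w(r_d)$.

We have $w(r)\le3^{r-1}$ for $r\le n$, and $w(r)\le e^{Cn}$ for all $r\le d$.
Consider the independent model. By \eqref{eq:lift}, $r_d=\nu_d\le t_1$ unless
$\cG_d$ fails or a flat normal exists. By \eqref{eq:good} and
Lemma~\ref{lem:compression}, these exceptions have probability $O(d/Q)$.
Proposition~\ref{prop:sparse} gives
\[
 \EE w(r_d)\le\sum_{j=1}^{t_1}3^{j-1}\PP(\nu_d\ge j)+O(e^{Cn}d/Q)
 =(1+o(1))\lambda.
\]
Dividing by $\PP(\cD_d)$ gives the same bound without replacement.
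\end{proof}

\section{The remainder}\label{sec:remainder}
\subsection{The factorial rate}
\begin{proof}[Proof of \eqref{eq:rate}]
Let $m=d+s$, and let $\eps\le1/10$ be arbitrary. On
$(\cF_m\setminus\cL_m)\cap\cG_m$ there is a normal over $\F_Q$, and by
\eqref{eq:lift} it is flat. Lemma~\ref{lem:compression} gives
\[
 \PP(\cF_m\setminus\cL_m)\le2(2m/Q)^{s+1}+\PP(\cG_m^c)
 \le(n!)^{-(1-\eps)(s+1)+o(1)}.
\]
For the lower bound, require that $\nu_{d-1}=0$ and that
$\pi_d=\cdots=\pi_{d+s}=\pi_1$. This has probability $(1-o(1))(n!)^{-s-1}$.
\end{proof}

\subsection{The leading constant}
The Szemer\'edi--Trotter theorem~\cite{ST} states that, among any $p$ points in
the real plane, the number of lines containing at least $t\ge2$ of them is
$O(p^2/t^3+p/t)$. The same holds in the real projective plane, by a projective
change of coordinates.

\begin{proof}[Proof of \eqref{eq:sharp}]
Take $\eps=1/10$. Deleting a repeated pair shows that
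$\PP(\cD_d^c\cap\cL_d)\le\binom d2\PP(\cL_{d-2})/n!=o(1/n!)$. In view of
\eqref{eq:repeat}, it remains to prove that
$\cN=(\cF_d\cap\cD_d)\setminus\cL_d$ satisfies
\begin{equation}\label{eq:distinct}
 \PP(\cN)=O(n\log n/n!).
\end{equation}

\emph{Selecting three samples.} Each of the following events meets $\cN$ with
probability $o(1/n!)$.
\begin{enumerate}
\item[(i)] There is a short relation over $\F_Q$. This follows from
Proposition~\ref{prop:short}.
\item[(ii)] The rank over $\F_Q$ is at most $d-2$. On $\cN\cap\cG_d$ all normals
over $\F_Q$ are flat, so Lemma~\ref{lem:compression} gives the bound
$O(d^2/Q^2)$.
\item[(iii)] Some long relation over $\F_Q$ has at least $t_2$ zero
coefficients. Corollary~\ref{cor:long} gives the bound $d^{t_2}e^{-t_2n/2}$.
\item[(iv)] Some $d-3t_2$ samples have $t_2$ independent real sparse normals.
Proposition~\ref{prop:sparse} gives the bound $d^{3t_2}e^{-t_2n/2}$.
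\end{enumerate}
Suppose that $\cN$ holds and none of these events does. The real rank is then
$d-1$, so there is a unique real relation up to scaling. Scale it to have coprime
integer coefficients and reduce modulo $Q$. By (i) and (iii), fewer than $t_2$
of its coefficients vanish.

Call a triple of indices \emph{good} if the relation is nonzero at all three and
the other $d-3$ samples have no real sparse normal. Fix $\lfloor d/3\rfloor$
disjoint triples. Fewer than $t_2$ fail the first condition. Suppose that $t_2$
fail the second. Each supplies a sparse functional vanishing at all samples
outside that triple. It cannot vanish on the whole triple, because $\cL_d$
fails. These functionals are therefore independent, which gives (iv). Hence at
least half of the triples are good. By exchangeability,
\[
 \PP(\cN)\le2\PP(\cN')+o(1/n!),
\]
where $\cN'$ is the event that the real rank is $d-1$, the last three indices
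form a good triple, and $\cG_{d-3}$ holds.

\emph{Counting collinear triples.} Let $\mathcal W$ be the event that the first
$d-3$ samples are linearly independent over $\R$, that $\nu_{d-3}=0$, and that
$\cG_{d-3}$ holds. Condition on these samples, assume $\mathcal W$, and let $U$
be their real span. Each permutation matrix outside $U$ defines a point of the
projective plane of $V_n/U$. On $\cN'$, the last three samples define three
distinct collinear points.

A line through two such points corresponds to a rational hyperplane containing
$U$. By (a), its equation reduces to a normal over $\F_Q$ of the first $d-3$
samples. By \eqref{eq:lift}, this normal is flat. The hyperplane therefore
contains at most $2n!/Q\le\sqrt{n!}$ permutation matrices.

Call a point \emph{simple} if exactly one permutation defines it. For
$2\le t\le\sqrt{n!}$, the Szemer\'edi--Trotter theorem shows that
$O((n!)^2/t^3)$ lines contain between $t$ and $2t$ simple points. Summing over
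dyadic $t$, there are $O((n!)^2\log n!)$ collinear triples of distinct simple
points. They contribute $O(n\log n/n!)$ to $\PP(\cN')$.

Let $\Theta$ count the ordered pairs of different permutations that define the
same point. At most $\Theta$ permutations define points that are not simple.
Thus at most $3\Theta\cdot n!\cdot2n!/Q$ ordered triples of permutations define
distinct collinear points that are not all simple. Their contribution to
$\PP(\cN')$ is at most $6\EE[\Theta\one_{\mathcal W}]/(Q\,n!)$.

If $\mathcal W$ holds and $(\pi_{d-2},\pi_{d-1})$ is one of the pairs counted by
$\Theta$, then the first $d-1$ samples are distinct and dependent, and
$\nu_{d-1}=0$. Proposition~\ref{prop:short} and Theorem~\ref{thm:long}, with
$k=2$ and $j=0$, give
\[
 \EE[\Theta\one_{\mathcal W}]/(n!)^2=O(Q^{-2}).
\]
The remaining contribution is therefore $O(n!/Q^3)=o(1/n!)$. This proves
\eqref{eq:distinct}.
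\end{proof}

\begin{remark}[What remains open]
We do not obtain an asymptotic equivalent in \eqref{eq:rate} when $s\ge1$.
Repeated samples suggest the value $(\binom d2/n!)^{s+1}/(s+1)!$. Without
replacement, \eqref{eq:distinct} gives
$\PP^*(\cF_d\setminus\cL_d)=O(n\log n/n!)$, while parallelograms give a lower
bound of order $n^9/(n!)^2$. We expect the latter to be the true order.
\end{remark}

\end{document}
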